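\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vo}{\mathcal{V}^\circ}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PF}{P_{\mathcal F}}
\newcommand{\PC}{P_{\mathcal C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Upwind schemes without periodic patterns]{Regularity of upwind schemes with rough velocity fields, without periodic patterns}
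\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jabin and Zhou on the propagation of logarithmic regularity by the upwind scheme, for Sobolev velocity fields on non-cartesian grids. The error created by the grid acts only on the jumps of the solution, and these jumps are controlled by the dissipation of the scheme. No corrector has to be constructed. As a result, neither the periodicity of the mesh nor the time regularity of the field is needed, in the estimate or in the two compactness theorems that follow from it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Upwind schemes and rough velocity fields}
This note concerns the upwind discretization
\[
\pi_i\frac{\rd u_i}{\rd t}=\sum_j\big(a_{ij}u_j-a_{ji}u_i\big)
\qquad\text{of}\qquad \partial_tu+\dive(bu)=0,
\]
when $b$ has only Sobolev regularity and the grid is not cartesian. Here $u_i$ is the density in the cell $i$, $\pi_i$ is the volume of that cell, and $a_{ij}\ge0$ is the flux of the velocity from $j$ to $i$. If $b$ depends on $u$, strong compactness is needed to pass to the limit. One therefore looks for a modulus of continuity in $L^1$ that survives as the mesh is refined.

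Jabin and Zhou \cite{JZ} obtained such a modulus on meshes that repeat a pattern periodically. Their main result is a quantitative estimate, \cite[Theorem 16]{JZ}, from which they derive two compactness results, \cite[Theorems 3 and 7]{JZ}. (We use the numbering of the 2022 arXiv version.) We give a much shorter proof of a stronger form of this estimate, Theorem~\ref{thm:main} below, and we recover both consequences.

\subsection{Earlier results}
The continuous equation is well posed by the theory of DiPerna and Lions \cite{DL}. It propagates a logarithm of a derivative, as was shown for the flow in \cite{CDL} and for the density in \cite{BJ13,Le,BN,MS}. Ben Belgacem and Jabin \cite{BJ19} proved estimates of this type for schemes on cartesian grids, and \cite{JZ} extends their method.

On general meshes and for a given Sobolev field, strong convergence without a rate is due to Walkington \cite{Wa} and Boyer \cite{Bo}; see \cite{BW} for a recent development. Our Theorem~\ref{thm:polygon} is thus close to known results. Schlichting and Seis \cite{SS} proved the rate $1/2$ in a weak distance for the implicit scheme. These works do not provide a regularity estimate that is uniform in the mesh size, which is what the coupled problem of Theorem~\ref{thm:poisson} uses.

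\subsection{Why the shape of the grid can be ignored}
Let $x_i$ be the centers of the cells and $\delta$ the mesh size. Differentiating a discrete semi-norm in time produces the vectors $\sum_ja_{ji}(x_j-x_i)$. On a cartesian grid they are close to $\pi_ib(x_i)$, but in general the relative error is of order one. In \cite{JZ} this error is removed by moving the centers to virtual coordinates that depend on the direction of $b$. This requires solving a linear system on the pattern, bounding its solution uniformly as the system degenerates, and cutting space and time into blocks on which $b$ is frozen.

We leave the error where it is. After an integration by parts it multiplies only the jumps $u_j-u_i$ across faces. The numerical viscosity makes the total contribution of these jumps $O(\sqrt\delta)$, which is no larger than the errors already allowed in \cite{JZ}.

The ingredients have a history. The semi-norms and the first step of the doubling of variables come from \cite{BJ13,BJ19,JZ}. Bounds on the jumps are known as weak $BV$ estimates \cite{CGH,EGH}. They are the classical way to run Kuznetsov's argument \cite{Ku} on unstructured meshes, and they are used with rough fields in \cite{Bo,SS}. Our entropy is that of Boccardo and Gallou\"et \cite{BG}. The heat flow argument of Section~\ref{sec:heat} adapts to compressible fields the proof of Bru\`e, Colombo, De Philippis and Johansson \cite[Theorem 1.1]{BCDJ}, which rests on an identity of Ambrosio and Trevisan \cite{AT}. The contribution of this note is to show that these tools replace the construction of \cite{JZ} entirely. We use no result of the works just cited, only textbook inequalities.

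\subsection{The setting}
Let $\Omega\subset\R^d$ be a bounded domain with piecewise smooth boundary. We understand this to include that $\Omega$ is Lipschitz, so that Sobolev fields can be extended to $\R^d$, as is done in \cite{JZ}. Then for $0<r\le1$,
\begin{equation}\label{eq:domain}
\big|\{x:\dist(x,\partial\Omega)\le r\}\big|\le Cr,\qquad |B(x,r)\setminus\Omega|\ge r^d/C\quad\text{if }x\notin\Omega .
\end{equation}

\begin{defi}\label{def:mesh}
A mesh consists of a finite graph with vertex set $\V$, functions $0\le\chi_i\le1$ with $\pi_i=\int\chi_i>0$, and vector fields $n_{ij}=-n_{ji}$ that vanish unless $i$ and $j$ are neighbors. The supports of neighboring $\chi_i$ meet, and $\sum_i\chi_i=1$ on $\Omega+B(0,4)$. The interior cells are those in $\Vo=\{i:\supp\chi_i\subset\Omega\}$. For them, $\chi_i$ is Lipschitz and
\[
\sum_jn_{ji}=-\nabla\chi_i,\qquad\supp n_{ji}\subset\supp\chi_i .
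\]
The size of the mesh is $\delta=\max_i\diam\supp\chi_i$. We assume, for a fixed constant $\Lambda$, that $|n_{ij}|\le\Lambda/\delta$, that $\pi_i\ge\delta^d/\Lambda$ for $i\in\Vo$, and that a ball of radius $\delta$ meets at most $\Lambda$ of the supports.
\end{defi}

This covers the meshes of \cite{JZ} under their structural assumptions, with periodicity left out. A mesh that only covers $\Omega$ can be completed, without changing the scheme, by normalizing the $\chi_i$ outside $\Omega$ and adding cells there. The scheme is
\begin{equation}\label{eq:scheme}
\pi_i\frac{\rd u_i}{\rd t}=\sum_j\big(a_{ij}u_j-a_{ji}u_i\big)\quad\text{for }i\in\Vo,\qquad u_i=0\quad\text{for }i\notin\Vo,
\end{equation}
with $0\le a_{ij}\in L^1(0,T)$. Only edges with an interior endpoint enter \eqref{eq:scheme}, so all arrays indexed by $(i,j)$ are set to zero on the other pairs. We write
\[
(\PF b)_{ij}=\int(b\cdot n_{ij})^+,\qquad(\PC f)_i=\frac{\one_{i\in\Vo}}{\pi_i}\int f\chi_i,\qquad v^\chi=\sum_iv_i\chi_i .
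\]

\subsection{Two compactness results}
In both statements we consider a sequence of meshes with $\delta\to0$ and $\Lambda$ fixed, and we omit the index of the sequence.

The first one concerns polygonal cells $V_i$ covering $\Omega$, with flat faces $S_{ij}$ and unit normals $N_{ij}$ pointing into $V_i$. The cells have diameter at most $\delta_0$ and volume at least $\delta_0^d/C$, and a ball of radius $\delta_0$ meets at most $C$ of them. Let $\rho$ be the normalized indicator of $B(0,\delta_0)$. Then
\[
\chi_i=\rho*\one_{V_i},\qquad n_{ij}(x)=N_{ij}\int_{S_{ij}}\rho(x-y)\,\rd y
\]
define a mesh with $\pi_i=|V_i|$ and $\delta\le3\delta_0$. The polygonal scheme of \cite{JZ} is \eqref{eq:scheme} with $a_{ij}=(\int b\cdot n_{ij})^+$, where $u_i(0)$ is the mean of $u_0$ over $V_i$ for $i\in\Vo$.

\begin{thm}\label{thm:polygon}
Let $q>1$ and $0<s\le1$. Assume that $b\in L^q_tW^{1,q}_x$ and $\dive b\in L^\infty\cap L^1_tW^{s,1}_x$ on $[0,T]\times\Omega$, and that $u_0\in L^\infty\cap W^{s,1}(\Omega)$. If the solutions of the polygonal scheme satisfy $\sum_iu_i(T)|V_i|\to\|u_0\|_{L^1}$, then the functions $\sum_iu_i\one_{V_i}$ are relatively compact in $C([0,T];L^1)$.
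\end{thm}

The second one concerns the coupling $b=\nabla\Phi$, $-\Delta\Phi=g(u)$, with Dirichlet conditions on a bounded convex domain $\Omega_e\supset\Omega$. Each mesh comes with a finite element space $\mathcal P\subset H^1_0(\Omega_e)$ that contains the interior $\chi_i$. We assume that the Galerkin approximation $\Phi_\delta\in\mathcal P$ of the solution of a Poisson problem satisfies $\|\Phi-\Phi_\delta\|_{H^1}\le C\delta\|\Phi\|_{H^2}$. The coupled scheme is \eqref{eq:scheme} with
\begin{equation}\label{eq:coupled}
u(0)=\PC u_0,\qquad a=\PF\nabla\Phi_\delta,\qquad\int\nabla\Phi_\delta\cdot\nabla v=\int g(u)^\chi\,v\quad\text{for all }v\in\mathcal P .
\end{equation}

\begin{thm}\label{thm:poisson}
Let $g:[0,\infty)\to\R$ be bounded and Lipschitz with $g(0)=0$. Let $0\le u_0\in L^\infty\cap W^{s,1}(\Omega)$ for some $s>0$, with $L=\dist(\supp u_0,\partial\Omega)>0$. Put
\[
B=\|g\|_{L^\infty}+(1+L^{1-d})\Lip(g)\|u_0\|_{L^1}.
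\]
There is $c=c(d,\Lambda)>0$ such that the functions $u^\chi$ given by \eqref{eq:coupled} are relatively compact in $C([0,T];L^1)$ whenever $BT\le cL$. In particular $T$ may be taken arbitrarily large as $L\to\infty$.
\end{thm}

These contain \cite[Theorems 3 and 7]{JZ}. We do not assume periodicity, time regularity of $b$, concavity of $g$, or $W^{1,\infty}$ stability of the finite elements.

\section{Main technical results}

\subsection{Notation and elementary identities}
We denote by $r^*$ the exponent conjugate to $r$, and by $x_i$ the barycenter of $\chi_i$. Thus $\supp\chi_i\subset\bar B(x_i,\delta)$. If $j$ is a neighbor of $i$, then $\supp\chi_j\subset\bar B(x_i,2\delta)$, and there are boundedly many such $j$. The symbol $\|\cdot\|_r$ is the Lebesgue norm of a function, and for discrete quantities
\[
\|v\|_r=\Big(\sum_i|v_i|^r\pi_i\Big)^{1/r},\qquad\|c\|_{r,\F}=\delta^{1-d+d/r}\Big(\sum_{i,j}|c_{ij}|^r\Big)^{1/r}.
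\]
Let $v$ vanish outside $\Vo$. H\"older's inequality gives $\|v^\chi\|_r\le\|v\|_r$ and
\begin{equation}\label{eq:holder}
\delta\sum_{i,j}|c_{ij}|\big(|v_i|+|v_j|\big)\le C\|c\|_{r,\F}\|v\|_{r^*},\qquad\|\PF b-\PF b'\|_{r,\F}\le C\|b-b'\|_{L^r(\Omega)} .
\end{equation}
The discrete divergence is $D_i=\pi_i^{-1}\sum_j(a_{ji}-a_{ij})$ for $i\in\Vo$, and $D_i=0$ otherwise. For the same $v$,
\begin{equation}\label{eq:parts}
\sum_{i,j}a_{ij}(v_j-v_i)=\sum_i\pi_iD_iv_i .
\end{equation}
Since $(\PF b)_{ji}-(\PF b)_{ij}=\int b\cdot n_{ji}$, the discrete divergence of $\PF b$ is $\PC\dive b$.

Put $\ell_i=\one_{i\notin\Vo}\sum_ja_{ij}u_j$. Then for every $i\in\V$ the scheme reads
\begin{equation}\label{eq:noncons}
\pi_i\dot u_i=\sum_ja_{ij}(u_j-u_i)-\pi_iD_iu_i-\ell_i ,
\end{equation}
and for any numbers $\varphi_i$,
\begin{equation}\label{eq:weak}
\sum_i\pi_i\dot u_i\varphi_i=\sum_{i,j}a_{ij}u_j(\varphi_i-\varphi_j)-\sum_i\ell_i\varphi_i .
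\end{equation}
The scheme preserves nonnegativity, and \eqref{eq:noncons} gives the maximum principle
\begin{equation}\label{eq:max}
\|u(t)\|_\infty\le\|u(0)\|_\infty\exp\int_0^t\|D\|_\infty .
\end{equation}
Multiplying \eqref{eq:scheme} by $\sgn u_i$ and summing shows that $\ell=\sum_i|\ell_i|\le-\frac{\rd}{\rd t}\|u\|_1$. Hence
\begin{equation}\label{eq:leak}
\int_0^t\ell\le m(t):=\|u(0)\|_1-\|u(t)\|_1,\qquad\text{with equality if }u\ge0 .
\end{equation}

\subsection{Semi-norms and compactness}
Fix a smooth $\phi\ge0$, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. For $0<h\le1/2$ let
\[
K(z)=\frac{\phi(z)}{(|z|+h)^d},\qquad K_{ik}=K(x_i-x_k),\qquad Q_{h,p}(v)=\sum_{i,k}K_{ik}|v_i-v_k|^p\pi_i\pi_k .
\]
Symmetrizing $\phi$ does not change $Q_{h,p}$, so we take $\phi$ even. The semi-norms of \cite{JZ} are
\[
\|v\|_{h_0,p,\theta}^p=\sup_{h_0\le h\le1/2}|\log h|^{-\theta}Q_{h,p}(v).
\]
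We write $Q_h=Q_{h,1}$, and $\widetilde Q_h(f)=\iint K(x-y)|f(x)-f(y)|\,\rd x\,\rd y$ for a function $f$.

From now on $\delta\le h^2$. Let $H(z)=(|z|+h)^{-d-1}$ and $H_{ik}=H(x_i-x_k)$. We have $|\nabla K|\le CH$, and translations of size $O(\delta)$ change $H$ by a bounded factor. Comparing sums with integrals, we get
\begin{equation}\label{eq:kernel}
|K(x_i-x_k+e)-K_{ik}|\le C\delta H_{ik}\ \text{ for }|e|\le3\delta,\qquad\sum_kH_{ik}\pi_k\le\frac Ch,\qquad\sum_kK_{ik}\pi_k\le C|\log h| .
\end{equation}
The next two lemmas are routine and are proved in Section~\ref{sec:remaining}. For polygonal meshes they also hold with $\one_{V_i}$ in place of $\chi_i$ in the definitions of $v^\chi$ and $\PC$.

\begin{lem}\label{lem:compare}
Let $v$ vanish outside $\Vo$, and let $f\in L^\infty$ vanish outside $\Omega$. Then
\begin{enumerate}
\item[(a)] $\|v\|_1\le CQ_h(v)$;
\item[(b)] $\widetilde Q_h(v^\chi)\le\sum_{i,k}|v_i-v_k|\iint K(x-y)\chi_i(x)\chi_k(y)\,\rd x\,\rd y\le Q_h(v)+C\delta h^{-1}\|v\|_1$;
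\item[(c)] $Q_h(\PC f)\le\widetilde Q_h(f)+C\delta h^{-1}\|f\|_\infty$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:compact}
Consider solutions of \eqref{eq:scheme} with $\delta\to0$. Assume that $u$ is uniformly bounded, that $\|a\|_{1,\F}$ is bounded in $L^q(0,T)$ for some $q>1$, and that $m(T)\to0$. If
\begin{equation}\label{eq:uniform}
\sup_{0<h<1/2}\ \limsup_{\delta\to0}\ \sup_{t\le T}Q_h(u(t))<\infty,
\end{equation}
then the functions $u^\chi$ are relatively compact in $C([0,T];L^1)$.
\end{lem}

\subsection{The quantitative estimate}
\begin{thm}\label{thm:main}
Let $1\le p<q\le\infty$, $0\le\theta\le1$ and $0<h_0<1/2$. Let $u$ solve \eqref{eq:scheme} on a mesh of size $\delta\le h_0^2$, and let $b$ be any field in $L^1(0,T;W^{1,q}(\Omega))$. Then for $t\le T$, with $M=\sup_{[0,t]}\|u\|_{p^*}$,
\begin{equation}\label{eq:main}
\begin{aligned}
\|u(t)\|_{h_0,1,\theta}\le{}&\Big(1+C\frac{\sqrt\delta}{h_0}\Big)\|u(0)\|_{h_0,1,\theta}\\
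&+C\int_0^t\Big(\|D\|_\infty\|u\|_{h_0,1,\theta}+\big(\|b\|_{W^{1,q}}+\|D\|_{h_0,p,p(\theta-1/p^*)}\big)\|u\|_{p^*}\Big)\\
&+C|\log h_0|^{1-\theta}m(t)+\frac{CM}{h_0|\log h_0|^\theta}\int_0^t\Big(\|a-\PF b\|_{p,\F}+\sqrt\delta\,\|a\|_{q,\F}\Big).
\end{aligned}
\end{equation}
The constant $C$ depends only on $\Omega,p,q,\Lambda$ and the fixed function $\phi$.
\end{thm}

Let us check that this implies \cite[Theorem 16]{JZ}, where $b$ is called $\widetilde b_{(n)}$. That theorem assumes in addition that the meshes are periodic with bounded pattern size, that $b\in L^p_xW^{s,p}_t$ with $0<s\le1$, and that $\theta\ge\max\{1-1/q,1/2\}$. Its bound has the form
\[
\alpha^*\big[\|u(0)\|_{h_0,1,\theta}+L_1+L_2^*+L_3^*\big],\qquad\alpha^*=\exp\big(C\delta^{s/(1+s)}/h_0\big).
\]
Here $L_1$ is the second line of \eqref{eq:main} plus a term containing $\|\dive b\|_{L^\infty}$. With $\gamma=1/p-1/q$, the quantity $L_2^*+L_3^*$ is a sum of nonnegative terms, among which are
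\[
C|\log h_0|^{1-\theta}m(t)\quad\text{and}\quad\frac{CM}{h_0|\log h_0|^\theta}\Big(\|a-\PF b\|_{L^p([0,T]\times\F)}+\delta^{\gamma/(1+\gamma)}\|a\|_{L^q([0,T]\times\F)}\Big).
\]
The constants in $\alpha^*,L_2^*,L_3^*$ may depend on $T$. Both $s/(1+s)$ and $\gamma/(1+\gamma)$ are at most $1/2$. So, by H\"older's inequality in time, \eqref{eq:main} implies this bound term by term, as soon as $\delta\le h_0^2$.

Before proving Theorem~\ref{thm:main} we deduce the compactness results. We use it with $p=1$, $\theta=0$ and $h_0=h$, so that the semi-norm is $Q_h$. If $f\in L^\infty\cap W^{s,1}(\Omega)$ is extended by zero, \eqref{eq:domain} gives $\|f(\cdot+z)-f\|_1\le C|z|^s(\|f\|_{W^{s,1}}+\|f\|_\infty)$. Thus by Lemma~\ref{lem:compare}(c),
\begin{equation}\label{eq:data}
Q_h(\PC f)\le C\big(\|f\|_{W^{s,1}}+\|f\|_\infty\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
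We have $a_{ji}-a_{ij}=\int b\cdot n_{ji}$, so $D=\PC\dive b$ is bounded, and so is $u$ by \eqref{eq:max}. By \eqref{eq:data}, $Q_h(u(0))$ and $\int_0^TQ_h(D)$ are bounded uniformly in $h$.

Since $n_{ij}$ has a fixed direction, $a_{ij}$ and $(\PF b)_{ij}$ agree when $b$ is constant. After extending $b$, Poincar\'e's inequality bounds their difference by $C\int_{B(x_i,2\delta)}|\nabla b|$. Hence $\|a-\PF b\|_{1,\F}\le C\delta\|b\|_{W^{1,q}}$. Moreover $\|a\|_{q,\F}\le C\|b\|_q$, and
\[
m(t)\le m(T)\le\|u_0\|_1-\sum_iu_i(T)|V_i|\to0 .
\]
The last line of \eqref{eq:main} therefore tends to zero for fixed $h$. Gronwall's lemma gives \eqref{eq:uniform}, and Lemma~\ref{lem:compact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
\emph{Step 1: A priori bounds.} Taking $v=\chi_i$ in \eqref{eq:coupled} gives $D=-\PC(g(u)^\chi)$. Thus $D$ is bounded, and $u$ is global, nonnegative and bounded on $[0,T]$. By Lemma~\ref{lem:compare}(b) and (c),
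\[
Q_h(D)\le\Lip(g)\,Q_h(u)+C\delta/h .
\]
Let $\Phi\in H^1_0(\Omega_e)$ solve $-\Delta\Phi=g(u)^\chi$, and put $b=\nabla\Phi$. Since $\Omega_e$ is convex, $\|\Phi\|_{H^2}\le C\|g(u)^\chi\|_2\le C$ \cite[Chapter 3]{Gr}. By \eqref{eq:holder}, $\|a-\PF b\|_{2,\F}\le C\delta$ and $\|a\|_{2,\F}\le C$.

\emph{Step 2: Loss of mass.} The maximum principle, applied to the regular part of the Green function $\Gamma$ of $\Omega_e$, gives
\[
|\nabla_x\Gamma(x,y)|\le C_d\big(|x-y|^{1-d}+\dist(x,\partial\Omega_e)^{1-d}\big).
\]
As $\|g(u)^\chi\|_1\le\Lip(g)\|u_0\|_1$, we get $|b|\le C_dB$ at the points whose distance to $\Omega^c$ is at least $L/4$.

Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,L/8]$ and to $1$ on $[L/4,\infty)$. Put $\nu=L/(4T)$ and $r_i=\dist(x_i,\supp u_0)$, and define $\varphi_i=\eta(r_i-\nu t)$ and $\eta'_i=\eta'(r_i-\nu t)$. For small $\delta$ and $t\le T$ we have $\varphi_i(0)u_i(0)=0$ for all $i$, and $\varphi_i=1$ for $i\notin\Vo$. For neighbors, $\varphi_i-\varphi_j\le2\delta\eta'_j+C\delta^2$. If $\eta_j'\ne0$, then $r_j\le L/2$, and so $2\delta\sum_i(\PF b)_{ij}\le C_0B\pi_j$ with $C_0=C_0(d,\Lambda)$. By \eqref{eq:weak} and Step 1,
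\[
\frac{\rd}{\rd t}\sum_i\pi_iu_i\varphi_i+\ell\le(C_0B-\nu)\sum_j\pi_ju_j\eta_j'+C\delta .
\]
If $BT\le L/(4C_0)$, then $\nu\ge C_0B$, and \eqref{eq:leak} gives $m(T)\le C\delta$.

\emph{Step 3: Compactness.} Theorem~\ref{thm:main} with $q=2$, together with \eqref{eq:data} and Gronwall's lemma, gives \eqref{eq:uniform}. Lemma~\ref{lem:compact} applies.
\end{proof}

\section{Proving Theorem~\ref{thm:main}}

The proof has three steps. We state them here and prove them in the next three sections. Fix $h\in[h_0,1/2]$, so that $\delta\le h^2$. Extend $b$ to a compactly supported field on $\R^d$ with comparable $W^{1,q}$ norm, and write $\tilde a=\PF b$. The admissible errors are collected in
\[
E=\|D\|_\infty Q_h(u)+\big(\|b\|_{W^{1,q}}+h^{-1}\|a-\tilde a\|_{p,\F}\big)\|u\|_{p^*}.
\]

\subsection{Step 1: Controlling the jumps}
Let $J=\delta\sum_{i,j}a_{ij}|u_i-u_j|$.

\begin{prop}\label{prop:jumps}
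We have $\displaystyle\int_0^tJ\le C\sqrt\delta\,\Big(\|u(0)\|_1+\int_0^t\big(\|D\|_\infty\|u\|_1+M\|a\|_{q,\F}\big)\Big)$.
\end{prop}

\subsection{Step 2: Doubling the variables}
For $\xi\ne0$, let $f^\xi(v)=1$ if $v/\xi>1$ and $f^\xi(v)=0$ otherwise. Put
\[
F^\xi=\sum_if^\xi(u_i)\chi_i,\qquad U=\sum_i|u_i|\chi_i=\int_\R F^\xi\,\rd\xi .
\]
Each $F^\xi$ is supported in $\Omega$ and takes values in $[0,1]$. For an even kernel $N$, define the commutator
\[
\A[N]=-2\int_\R\int F^\xi\,b\cdot\nabla(N*F^\xi)\,\rd x\,\rd\xi-\int D^\chi\,(N*U)\,\rd x .
\]

\begin{prop}\label{prop:doubling}
For almost every time,
\[
\frac{\rd}{\rd t}Q_h(u)\le2\A[K]+C\Big(E+\frac Jh+|\log h|\,\ell+|\log h|^{1/p^*}Q_{h,p}(D)^{1/p}\|u\|_{p^*}\Big).
\]
\end{prop}

\subsection{Step 3: Bounding the commutator}
\begin{prop}\label{prop:comm}
We have $|\A[K]|\le CE$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}
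By Proposition~\ref{prop:jumps}, Lemma~\ref{lem:compare}(a) and $\sqrt\delta\le h$,
\[
\frac1h\int_0^tJ\le C\frac{\sqrt\delta}hQ_h(u(0))+C\int_0^tE+CM\frac{\sqrt\delta}h\int_0^t\|a\|_{q,\F}.
\]
Integrate Proposition~\ref{prop:doubling} in time, and insert this bound, Proposition~\ref{prop:comm} and \eqref{eq:leak}. Then divide by $|\log h|^\theta$ and take the supremum over $h\in[h_0,1/2]$. On that interval
\[
|\log h|^{-\theta}\le C,\qquad|\log h|^{1-\theta}\le|\log h_0|^{1-\theta},\qquad h_0|\log h_0|^\theta\le Ch|\log h|^\theta,
\]
so we obtain \eqref{eq:main}.\qed

\section{Proof of Proposition~\ref{prop:jumps}}

The scheme is linear, so we may assume that $M=1$. Let $\lambda=\min\{2,p^*/q^*\}$, and define $\beta$ by
\[
\beta(0)=\beta'(0)=0,\qquad\beta''(v)=(1+|v|)^{-\lambda}.
\]
Since $p<q$ we have $\lambda>1$, so $\beta'$ is bounded. Hence $0\le\beta(v)\le C|v|$ and $|\beta(v)-v\beta'(v)|\le C|v|$.

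Multiply \eqref{eq:noncons} by $\beta'(u_i)$, which vanishes where $\ell_i\neq0$. Summing and using \eqref{eq:parts}, we get
\[
\frac{\rd}{\rd t}\sum_i\pi_i\beta(u_i)+\sum_{i,j}a_{ij}\beta_{ij}=\sum_i\pi_iD_i\big(\beta(u_i)-u_i\beta'(u_i)\big),
\]
where $\beta_{ij}=\beta(u_j)-\beta(u_i)-\beta'(u_i)(u_j-u_i)$. Therefore
\begin{equation}\label{eq:diss}
\int_0^t\sum_{i,j}a_{ij}\beta_{ij}\le C\|u(0)\|_1+C\int_0^t\|D\|_\infty\|u\|_1 .
\end{equation}
Put $\omega_i=(1+|u_i|)^\lambda\one_{i\in\Vo}$. Then $\|\omega\|_{q^*}\le C$, because $\lambda q^*\le p^*$. Taylor's formula gives $|u_i-u_j|^2\le2\beta_{ij}(\omega_i+\omega_j)$, and thus
\[
|u_i-u_j|\le\delta^{-1/2}\beta_{ij}+\delta^{1/2}(\omega_i+\omega_j).
\]
By \eqref{eq:holder}, $J\le\sqrt\delta\sum_{i,j}a_{ij}\beta_{ij}+C\sqrt\delta\,\|a\|_{q,\F}$. We conclude with \eqref{eq:diss}.\qed

\section{Proof of Proposition~\ref{prop:doubling}}

\subsection{The discrete entropy inequality}
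Let $\sigma_{ik}=\sgn(u_i-u_k)$ and $w_i^k=|u_i-u_k|-|u_k|$. Then
\[
|w_i^k|\le|u_i|,\qquad\sigma_{ik}(u_j-u_i)\le w_j^k-w_i^k\le|u_j-u_i| .
\]
In particular $w^k$ vanishes outside $\Vo$. By symmetry, $\frac{\rd}{\rd t}Q_h(u)=2\sum_{i,k}K_{ik}\sigma_{ik}\dot u_i\pi_i\pi_k$ almost everywhere. Insert \eqref{eq:noncons}, and apply \eqref{eq:parts} to $v_i=w_i^kK_{ik}$ for each $k$. Since $w_i^k-\sigma_{ik}u_i=-|u_k|-\sigma_{ik}u_k$, this gives
\begin{equation}\label{eq:kruzkov}
\frac12\frac{\rd}{\rd t}Q_h(u)\le\sum_k\pi_kT_k-\sum_{i,k}K_{ik}D_i\big(|u_k|+\sigma_{ik}u_k\big)\pi_i\pi_k+C|\log h|\,\ell,
\end{equation}
where $T_k=\sum_{i,j}a_{ij}w_j^k(K_{ik}-K_{jk})$.

By \eqref{eq:kernel} and Lemma~\ref{lem:compare}(a),
\[
\Big|\sum_{i,k}K_{ik}D_i|u_k|\pi_i\pi_k-\int D^\chi(K*U)\Big|\le C\frac\delta h\|D\|_\infty\|u\|_1\le CE .
\]
Exchanging $i$ and $k$, and then using H\"older's inequality and \eqref{eq:kernel},
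\begin{align*}
-2\sum_{i,k}K_{ik}D_i\sigma_{ik}u_k\pi_i\pi_k&=\sum_{i,k}K_{ik}\Big(D_k|u_i-u_k|-\sigma_{ik}(D_i-D_k)u_k\Big)\pi_i\pi_k\\
&\le E+C|\log h|^{1/p^*}Q_{h,p}(D)^{1/p}\|u\|_{p^*}.
\end{align*}
It remains to compare $\sum_k\pi_kT_k$ with the first term of $\A[K]$.

\subsection{The error due to the mesh}
Fix $k$, and write $w=w^k$ and $\varphi=\varphi^k=K*\chi_k/\pi_k$. Put $\alpha_{ij}=(b\cdot n_{ij})^+$, so that $\int\alpha_{ij}=\tilde a_{ij}$ and $b\cdot n_{ji}=\alpha_{ji}-\alpha_{ij}$. For $i\in\Vo$, an integration by parts gives
\[
\int\chi_i\dive\big((\varphi-K_{ik})b\big)=\sum_j\int(\varphi-K_{ik})(\alpha_{ji}-\alpha_{ij}).
\]
Multiply by $w_i$, sum over $i$, and exchange $i$ and $j$ in the terms containing $\alpha_{ji}$. We obtain the identity on which the proof rests:
\begin{equation}\label{eq:key}
\begin{aligned}
\int w^\chi\,b\cdot\nabla\varphi+\sum_iw_i\int\chi_i(\varphi-K_{ik})\dive b
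={}&\sum_{i,j}\tilde a_{ij}w_j(K_{ik}-K_{jk})\\
&+\sum_{i,j}(w_j-w_i)\int\alpha_{ij}(\varphi-K_{ik}).
\end{aligned}
\end{equation}
The last sum is the error due to the mesh, and it involves $w$ only through its jumps.

By \eqref{eq:kernel}, $|\varphi-K_{ik}|\le C\delta H_{ik}$ on $\bar B(x_i,2\delta)$, and $|K_{ik}-K_{jk}|\le C\delta H_{ik}$ for neighbors $i,j$. Using $\tilde a_{ij}\le a_{ij}+|a_{ij}-\tilde a_{ij}|$, we see from \eqref{eq:key} that $|T_k-\int w^\chi b\cdot\nabla\varphi|$ is at most
\[
C\delta\sum_iH_{ik}\Big(\sum_ja_{ij}|u_i-u_j|+\sum_j|a_{ij}-\tilde a_{ij}|\big(|u_i|+|u_j|\big)+|u_i|\int\chi_i|\dive b|\Big).
\]
Multiply by $\pi_k$ and sum over $k$. By \eqref{eq:kernel} and \eqref{eq:holder}, the total is at most
\[
\frac Ch\Big(J+\|a-\tilde a\|_{p,\F}\|u\|_{p^*}+\delta\|\dive b\|_p\|u\|_{p^*}\Big)\le C\Big(\frac Jh+E\Big).
\]

Finally, $w_i^k=|u_i|-2\int f^\xi(u_i)f^\xi(u_k)\,\rd\xi$. The term $|u_i|$ does not contribute to the sum over $k$, because $\sum_k\pi_k\varphi^k=K*\sum_k\chi_k$ is constant on $\Omega$. Hence
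\[
\sum_k\pi_k\int(w^k)^\chi\,b\cdot\nabla\varphi^k=-2\int_\R\int F^\xi\,b\cdot\nabla(K*F^\xi)\,\rd x\,\rd\xi .
\]
Inserting these estimates in \eqref{eq:kruzkov} proves the proposition.\qed

\section{Proof of Proposition~\ref{prop:comm}}

Let $G_\tau$ be the heat kernel, and write $f_\tau=G_\tau*f$ in this section. Put
\[
\B[N]=\int_\R\iint N(x-y)F^\xi(x)\big(1-F^\xi(y)\big)\,\rd x\,\rd y\,\rd\xi .
\]
We have $|\B[N]|\le\|N\|_1\|u\|_1$. Since $\int f^\xi(u_i)(1-f^\xi(u_k))\,\rd\xi\le|u_i-u_k|$, Lemma~\ref{lem:compare} gives $\B[K]\le CQ_h(u)$. By Chebyshev's inequality, $\|F^\xi\|_1\le\min\{|\Omega|,(\|u\|_{p^*}/|\xi|)^{p^*}\}$. As $0\le F^\xi\le1$ and $p^*>q^*$, it follows that
\begin{equation}\label{eq:levels}
\int_\R\Big(\|F^\xi\|_{q^*}+\|F^\xi\|_{2q^*}^2\Big)\rd\xi\le2\int_\R\|F^\xi\|_1^{1/q^*}\rd\xi\le C\|u\|_{p^*}.
\end{equation}

\subsection{Reduction to heat kernels}
Choose $c_d$ such that $c_d\int_0^\infty G_{2\tau}(z)\,\rd\tau/\tau=|z|^{-d}$. Let $\mu$ be the measure $c_d\,\rd\tau/\tau$ on $[h^2,1]$, and put
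\[
R=K-\int G_{2\tau}\,\rd\mu .
\]
Recall that $G_{2\tau}+|z||\nabla G_{2\tau}|\le C\min\{\tau^{-d/2},\sqrt\tau\,|z|^{-d-1}\}$. So both $K$ and $\int G_{2\tau}\,\rd\mu$ are $O(h^{-d})$ for $|z|\le h$ and $O(|z|^{-d-1})$ for $|z|\ge1$. In between, both differ from $|z|^{-d}$ by $O(1+h|z|^{-d-1})$. The same bounds hold after applying $|z|\nabla$. Consequently $\int(|R|+|z||\nabla R|)\,\rd z\le C$.

Since $\nabla R$ is odd,
\[
\Big|2\int F\,b\cdot\nabla(R*F)\Big|=\Big|\iint\nabla R(x-y)\cdot\big(b(x)-b(y)\big)F(x)F(y)\Big|\le C\|\nabla b\|_q\|F\|_{q^*}
\]
for $F=F^\xi$. With \eqref{eq:levels} and Lemma~\ref{lem:compare}(a), we get
\begin{equation}\label{eq:rest}
|\A[R]|\le CE,\qquad\int\B[G_{2\tau}]\,\rd\mu=\B[K]-\B[R]\le CQ_h(u).
\end{equation}
It remains to bound $\int|\A[G_{2\tau}]|\,\rd\mu$.

\subsection{Interpolation along the heat flow}\label{sec:heat}
We follow the idea of \cite{AT,BCDJ}. The tools are the maximal and square function inequalities \cite[Chapters I and II]{St},
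\[
\Big\|\sup_{s>0}|f_s|\Big\|_r\le C\|f\|_r\quad(1<r\le\infty),\qquad\Big\|\Big(\int_0^\infty|\nabla f_s|^2\,\rd s\Big)^{1/2}\Big\|_r\le C\|f\|_r\quad(1<r<\infty),
\]
and Hilbert's inequality $\int_0^\infty\!\int_0^\infty e(s)e(s')(s+s')^{-1}\,\rd s\,\rd s'\le\pi\int_0^\infty e^2$.

Fix $F=F^\xi$, and let $I(s)=\int F_s\,b_s\cdot\nabla F_{2\tau-s}$ for $0\le s\le\tau$. The heat equation and integration by parts give
\[
I'(s)=-2\int\big((\nabla F_s\cdot\nabla)b_s\big)\cdot\nabla F_{2\tau-s},\qquad2I(\tau)=-\int(\dive b)\;G_\tau*(F_\tau^2).
\]
With the change of variable $s'=2\tau-s$, the three inequalities yield
\[
\int_0^\infty|I(0)-I(\tau)|\frac{\rd\tau}\tau\le2\int\sup_s|\nabla b_s|\iint_{s<s'}\frac{|\nabla F_s||\nabla F_{s'}|}{s+s'}\,\rd s\,\rd s'\,\rd x\le C\|\nabla b\|_q\|F\|_{2q^*}^2 .
\]
Integrate in $\xi$ and use \eqref{eq:levels}. We obtain
\begin{equation}\label{eq:heat}
\int\big|\A[G_{2\tau}]-Z_\tau\big|\,\rd\mu\le CE,\qquad Z_\tau=\int\Psi\dive b-\int D^\chi U_{2\tau},
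\end{equation}
where $\Psi=G_\tau*\int_\R(F^\xi_\tau)^2\,\rd\xi$.

\subsection{Comparing the two divergences}
Fix $\tau\in[h^2,1]$. Since $(F_\tau^\xi)^2\le F_\tau^\xi$,
\[
0\le\Psi\le U_{2\tau},\qquad\int(U_{2\tau}-\Psi)=\B[G_{2\tau}],\qquad\|\Psi\|_{p^*}+\sqrt\tau\,\|\nabla\Psi\|_{p^*}\le C\|u\|_{p^*}.
\]
Let $\zeta=\min\{1,(\dist(\cdot,\Omega^c)/\sqrt\tau-1)^+\}$ and $\psi=\zeta\Psi$. Then $\|\nabla\psi\|_{p^*}\le C\tau^{-1/2}\|u\|_{p^*}$. We split
\[
Z_\tau=\int(\dive b-D^\chi)\psi+\int(1-\zeta)\Psi\dive b-\int D^\chi(U_{2\tau}-\psi)=:Z^1+Z^2+Z^3 .
\]

\emph{The term $Z^1$.} Put $\psi_i=(\PC\psi)_i$. As $\sqrt\tau\ge2\delta$, the function $\psi$ vanishes on the non-interior cells and on their neighbors. Applying \eqref{eq:parts} to $a$ and to $\tilde a$,
\[
Z^1=\sum_{i,j}(\tilde a_{ij}-a_{ij})(\psi_j-\psi_i)+\sum_{i\in\Vo}\int\chi_i(\psi-\psi_i)\dive b .
\]
For $i\in\Vo$, let $B_i=B(x_i,2\delta)$ and $e_i=\delta^{-d/p^*}\|\nabla\psi\|_{L^{p^*}(B_i)}$, and let $e_i=0$ otherwise. Poincar\'e's inequality bounds $|\psi_j-\psi_i|$ and $\delta^{-d/p^*}\|\psi-\psi_i\|_{L^{p^*}(B_i)}$ by $C\delta e_i$. The balls have bounded overlap, so $\|e\|_{p^*}\le C\|\nabla\psi\|_{p^*}$. By \eqref{eq:holder},
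\[
|Z^1|\le C\tau^{-1/2}\big(\|a-\tilde a\|_{p,\F}+\delta\|\dive b\|_p\big)\|u\|_{p^*}.
\]

\emph{The term $Z^2$.} If $y\in\Omega$ and $\zeta(y+z)<1$, then $\dist(y,\partial\Omega)\le2\sqrt\tau+|z|$. For fixed $z$, such $y$ form a set of measure at most $C(\sqrt\tau+|z|)$, by \eqref{eq:domain}. Use $\Psi\le G_{2\tau}*U$ and H\"older's inequality in $y$, with $\gamma=1/p-1/q>0$:
\[
|Z^2|\le C\|\dive b\|_q\|u\|_{p^*}\int G_{2\tau}(z)(\sqrt\tau+|z|)^\gamma\,\rd z\le C\tau^{\gamma/2}\|\dive b\|_q\|u\|_{p^*}.
\]

\emph{The term $Z^3$.} Where $\zeta<1$, the second part of \eqref{eq:domain} gives $F^\xi_{2\tau}\le G_{2\tau}*\one_\Omega\le1-c$ for some $c>0$. Hence
\[
\int(1-\zeta)U_{2\tau}\le C\int_\R\int F^\xi_{2\tau}\big(1-F^\xi_{2\tau}\big)\,\rd x\,\rd\xi=C\B[G_{4\tau}].
\]
The function $\tau\mapsto\B[G_\tau]$ is nonnegative, and it is concave by Plancherel's formula. So $\B[G_{4\tau}]\le2\B[G_{2\tau}]$. Since $0\le U_{2\tau}-\psi\le(U_{2\tau}-\Psi)+(1-\zeta)U_{2\tau}$, we get
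\[
|Z^3|\le C\|D\|_\infty\B[G_{2\tau}].
\]

Now integrate the three bounds against $\mu$. We have $\int\tau^{-1/2}\,\rd\mu\le C/h$ and $\int\tau^{\gamma/2}\,\rd\mu\le C$, so \eqref{eq:rest} gives $\int|Z_\tau|\,\rd\mu\le CE$. Together with \eqref{eq:rest} and \eqref{eq:heat}, this proves that $|\A[K]|\le CE$.\qed

\section{Proof of the remaining lemmas}\label{sec:remaining}

The arguments below use only that the $\chi_i$ form a partition of unity near $\Omega$, together with their masses and the location of their supports. They therefore apply to the functions $\one_{V_i}$ as well.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
If $|x-y|\le2$, then
\begin{equation}\label{eq:convex}
|v^\chi(x)-v^\chi(y)|\le\sum_{i,k}|v_i-v_k|\chi_i(x)\chi_k(y).
\end{equation}
Indeed, either the left side vanishes or both points lie in $\Omega+B(0,4)$. Together with \eqref{eq:kernel}, this gives (b).

For (a), put $W=|v|^\chi$. If $|x-y|\le1/2$ and $\chi_i(x)\chi_k(y)\ne0$, then $|x_i-x_k|\le1$ and $K_{ik}\ge2^{-d}$. By \eqref{eq:convex} applied to $|v|$,
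\[
\int_{|z|\le1/2}\|W(\cdot+z)-W\|_1\,\rd z\le2^dQ_h(v).
\]
If $|z|\ge1/4$ and $n>4\diam\Omega$ is an integer, then $2\|v\|_1=\|W(\cdot+nz)-W\|_1\le n\|W(\cdot+z)-W\|_1$. This proves (a).

For (c), let $\bar f_i=\pi_i^{-1}\int f\chi_i$ for every $i\in\V$. The triangle inequality and \eqref{eq:kernel} give $Q_h(\bar f)\le\widetilde Q_h(f)+C\delta h^{-1}\|f\|_1$. The vectors $\bar f$ and $\PC f$ differ only on cells within $\delta$ of $\partial\Omega$. By \eqref{eq:domain} and \eqref{eq:kernel}, $Q_h(\bar f-\PC f)\le C|\log h|\,\delta\|f\|_\infty$, which gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $\bar K=K/\|K\|_1$, and note that $\|K\|_1\ge|\log h|/C$. By Lemma~\ref{lem:compare}(b) and \eqref{eq:uniform},
\[
\limsup_{\delta\to0}\ \sup_{t\le T}\|u^\chi-\bar K*u^\chi\|_1\le C/|\log h| .
\]
It therefore suffices to prove that $\bar K*u^\chi$ is relatively compact for fixed $h$. These functions are uniformly Lipschitz in $x$ and supported in a fixed ball. Apply \eqref{eq:weak} to $\varphi_i=\bar K*\chi_i/\pi_i$. For neighbors, $\|\varphi_i-\varphi_j\|_1\le C\delta/h$, so
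\[
\|\partial_t\bar K*u^\chi\|_1\le Ch^{-1}\|a\|_{1,\F}\|u\|_\infty+\ell .
\]
The first term is bounded in $L^q(0,T)$, and the second tends to zero in $L^1(0,T)$ by \eqref{eq:leak}. The sequence is thus equicontinuous in time, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\end{document}
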